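# Every group $\mathbb Z^r\times\mathbb Z/n\mathbb Z$ is a Mordell–Weil group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the groups that occur as $E(K)$ for an elliptic curve $E$ over a number field $K$ with a real place. They are the groups $\mathbb Z^r\times\mathbb Z/n$ and $\mathbb Z^r\times\mathbb Z/2\times\mathbb Z/2n$, for all $r\ge0$ and $n\ge1$. Over arbitrary number fields, every group $\mathbb Z/m\times\mathbb Z/n$ occurs as the torsion subgroup together with every even rank and every sufficiently large rank. In particular, every positive integer is the number of rational points of an elliptic curve over a number field. No conjecture is assumed.

## 1. Introduction

The Mordell–Weil group of an elliptic curve over a number field has the form
$$G(r,m,n)=\mathbb Z^r\times\mathbb Z/m\times\mathbb Z/n,\qquad m\mid n .$$
We ask which of these groups occur. Any given group can be embedded in some $E(K)$ by enlarging $K$. The difficulty is to bound the rank over the enlarged field.

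**Previous results.** Bosman, Bruin, Dujella and Najman [BBDN] studied this question over fields of degree at most 4. By computation they realized, with rank 0, every torsion group that occurs infinitely often in these degrees. They also showed that torsion can constrain the rank. For example, a point of order 13 or 18 over a quadratic field forces even rank. The torsion groups in degree at most 4 are now classified, by Mazur, Kamienny–Kenku–Momose, Derickx–Etropolski–van Hoeij–Morrow–Zureick-Brown and Derickx–Najman. See [CL] for references and for recent lower bounds on ranks with prescribed torsion.

Every number field has elliptic curves of rank exactly 0 (Mazur–Rubin [MR]), exactly 1 (Koymans–Pagano [KP], Zywina [Z1]), and exactly 2, 3 and 4 (Zywina [Z2]). A *given* curve is known to have rank-one quadratic twists if it is a generic curve with full rational 2-torsion [KP]. For modular curves over totally real fields, Heegner points also give such twists when the root number allows. These methods do not give curves of small rank with large torsion. To our knowledge, it was not known that $\mathbb Z/n$ is a Mordell–Weil group for every $n$.

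**Theorem A.** *There are a number field $K$ and an elliptic curve $E/K$ with $E(K)\cong G(r,m,n)$ in each of the following cases:*

1. *$m\le2$, and then $K$ can be chosen with a real place;*
2. *$r$ is even;*
3. *$r\ge r_0(m,n)$.*

*In cases 1 and 2, infinitely many $j$-invariants occur.*

A real place forces $m\le 2$. So Theorem A classifies the Mordell–Weil groups over number fields with a real place, and it classifies the finite Mordell–Weil groups over all number fields. What remains open is, for each torsion group with $m\ge3$, finitely many odd ranks.

We also prove two results about individual curves over general number fields.

**Theorem B.** *Let $E/K$ have discriminant $\Delta$, and assume*
$$E(K)[2]=0,\quad\text{and none of }-1,\ \Delta,\ -\Delta\text{ is a square in }K.\tag{$*$}$$
*Suppose that $K$ has a real place or that $j(E)$ is not integral. Then for every $r\ge\operatorname{rank}E(K)$ there is a finite extension $L/K$ with $E(L)\cong E(K)_{\rm tors}\times\mathbb Z^r$.*

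**Theorem C.** *Let $E:y^2=x(x^2+ax+b)$ over a number field, and put $b'=a^2-4b$. Suppose that none of $b,b',bb'$ is a square. If some quadratic twist of $E$ has odd $2^\infty$-Selmer corank, then infinitely many quadratic twists have rank exactly 1.*

**Method.** We obtain rank 0 with arbitrary torsion from CM curves of large discriminant (§6), adapting Rohrlich's use of Galois conjugacy [Ro]. We then raise the rank by exactly one at a time. As in [KP, Z1], we combine descent with prime values of polynomials.

We need prime values of two linear forms and a quadratic form. Over $\mathbb Q$, for definite forms, such results are due to Green–Sawhney [GS] and Achenjang–Woo [AW]. In §2 we prove a substitute over every number field.

A curve without 2-torsion would require prime values of a cubic form. We avoid this in §5 by constructing a point over the cubic field of a 2-torsion point. We then exhibit three extensions of the base field, and show that the rank grows by exactly one in at least one of them.

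The main analytic input is the Gowers norm estimate in Kai's preprint [K1], on which [KP, Z1, Z2] also depend.

## 2. Prime values

Throughout, $S$ is a finite set of places of a number field $k$ containing those above $6\infty$. We also write $S$ for the places above it in an extension. A *prime* of $\mathcal O_{k,S}$ means a prime element.

**Proposition 2.1.** *Let $k'=k(e)$ be a quadratic extension, where $e$ is an $S$-unit and $\mathcal O_{k',S}=\mathcal O_{k,S}[e]$. For $v\in S$ let $\gamma_v,\beta_v\in(k'\otimes k_v)^\times$ and $u_v,w_v\in k_v^\times$ satisfy $\gamma_v\beta_v=u_v-ew_v$. Then there are primes $\gamma,\beta$ of $\mathcal O_{k',S}$ and $u,w$ of $\mathcal O_{k,S}$ with*
$$\gamma\beta=u-ew,$$
*lying in the square classes of $\gamma_v,\beta_v,u_v,w_v$ for all $v\in S$. The orders of their residue fields can be taken to be four distinct, arbitrarily large prime numbers.*

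We use two known theorems. Let $\mathfrak a$ be a fractional ideal of a number field of degree $\nu$. Let $R$ be large and put $\mathcal L=\log R$. Call $x\in\mathfrak a$ *prime in $\mathfrak a$* if $x\mathfrak a^{-1}$ is a prime ideal.

**(M)** (Mitsui [Mi]; see [K2].) Fix a nonempty bounded convex open set $B\subset\mathfrak a\otimes\mathbb R$. Let $\mathrm N\mathfrak q\le\mathcal L^A$, and fix a generator of $\mathfrak a/\mathfrak q\mathfrak a$. The sum of $\log\mathrm N(x\mathfrak a^{-1})$ over the primes $x\in RB$ in this residue class is $cR^\nu/\varphi(\mathfrak q)+O_A(R^\nu\mathcal L^{-A})$. Here $c>0$ is independent of $\mathfrak q$.

For $x\in\mathfrak a$, let $\Lambda(x)$ be the von Mangoldt function of $x\mathfrak a^{-1}$. Let $\Lambda_z(x)=c_z$ if $x\mathfrak a^{-1}$ is coprime to all rational primes $p<z$, and $\Lambda_z(x)=0$ otherwise. Here
$$c_z=\kappa^{-1}\prod_{\mathfrak p\mid p<z}(1-1/\mathrm N\mathfrak p)^{-1}\asymp\log z,$$
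and $\kappa$ is the residue of the Dedekind zeta function.

**(K)** (Kai [K1]; the case $\mathfrak a=\mathcal O$ is stated in §2.1 there.) Let $\exp(\mathcal L^{1/100})<z_0<\exp(\mathcal L^{1/3})$. On the box $[-R,R]^\nu\subset\mathfrak a$ we have $\|\Lambda-\Lambda_{z_0}\|_{U^3}\ll_A\mathcal L^{-A}$ for every $A$.

It follows that for every $A$ there is an $A'$ such that
$$\|\Lambda-\Lambda_z\|_{U^3}\ll\mathcal L^{-A}\qquad\text{for }z=\mathcal L^{A'}.\tag{1}$$
To see this, expand $\|\Lambda_{z_0}-\Lambda_z\|_{U^3}^8$ as an alternating sum of $2^8$ averages, as in [TT, §5]. By the fundamental lemma of sieve theory, each average is a product of local densities, up to an error smaller than any power of $\mathcal L^{-1}$. The factors above $p<z$ are the same in all terms, and their product is $O((\log z)^8)$. The other factors are $1+O(\mathrm N\mathfrak p^{-2})$. So the alternating sum is $O((\log z)^8/z)$.

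*Proof of Proposition 2.1.* We let $\gamma$ range over a small set of primes and apply Cauchy–Schwarz in $\beta$, as in Kátai's criterion (compare [FH]). Let $\nu=[k:\mathbb Q]$, and write $\alpha=u(\alpha)-e\,w(\alpha)$ for $\alpha\in k'$.

*Set-up.* Let $\mathfrak c,\mathfrak b,\mathfrak a_1,\mathfrak a_2$ be the fractional ideals supported on $S$ with the valuations of $\gamma_v,\beta_v,u_v,w_v$. Take a sufficiently divisible modulus $\mathfrak m$ supported on $S$. Choose classes $\gamma_0+\mathfrak{mc}$ and $\beta_0+\mathfrak{mb}$ approximating $(\gamma_v)$ and $(\beta_v)$ at the finite places. Choose small open parallelepipeds $C$ and $B$ around them at the infinite places, with the edges of $B$ parallel to a basis of $\mathfrak{mb}$.

If $\gamma\in(\gamma_0+\mathfrak{mc})\cap\mathbb R_{>0}C$ and $\beta\in\mathcal B:=(\beta_0+\mathfrak{mb})\cap RB$, then $\gamma$, $\beta$, $u=u(\gamma\beta)\in\mathfrak a_1$ and $w=w(\gamma\beta)\in\mathfrak a_2$ have the required square classes and valuations on $S$.

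By (M), choose a set $\Gamma$ of $\lfloor\mathcal L^{10}\rfloor$ such $\gamma$, of size $\mathcal L^{O(1)}$, for which the norms of $\gamma\mathfrak c^{-1}$ are distinct primes exceeding $\mathcal L$. Then $u$ and $w$ lie in boxes of side $R\mathcal L^{C_0}$ for a constant $C_0$. We apply (1) to these boxes, with $A$ to be chosen.

*Main term.* Fix $\gamma\in\Gamma$. Sieve the primes $\beta\in\mathcal B$ by the conditions $\mathfrak p\mid uw$, for the primes $\mathfrak p\notin S$ of $k$ above $p<z$.

If $\mathfrak p$ is not below $\gamma$, the proportion of invertible classes removed is
$$\frac{2(\mathrm N\mathfrak p-1)}{\#(\mathcal O_{k'}/\mathfrak p)^\times}\le\frac2{\mathrm N\mathfrak p-1}\le\frac12 .$$
If $\mathfrak p$ is below $\gamma$, no invertible class is removed, since $\mathfrak p\mid uw$ would force the conjugate of $\gamma$ to divide $\beta$. The fundamental lemma needs only moduli of norm $z^{O(1)}$, which (M) covers. Hence
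$$\sum_{\beta\in\mathcal B\text{ prime}}\Lambda_z(u)\Lambda_z(w)\gg R^{2\nu}/\mathcal L.\tag{2}$$

*Error term.* The difference $\Lambda(u)\Lambda(w)-\Lambda_z(u)\Lambda_z(w)$ is the sum of $(\Lambda-\Lambda_z)(u)\Lambda(w)$ and $\Lambda_z(u)(\Lambda-\Lambda_z)(w)$. Let $\Phi(\gamma\beta)$ be either term. We claim that, for $\gamma\ne\gamma'$ in $\Gamma$,
$$\sum_{\beta\in\mathcal B}\Phi(\gamma\beta)\Phi(\gamma'\beta)\ll R^{2\nu}\mathcal L^{C_1-A},\tag{3}$$
with $C_1$ independent of $A$.

The four $k$-linear forms $u(\gamma\beta),w(\gamma\beta),u(\gamma'\beta),w(\gamma'\beta)$ in $\beta$ have kernels $ke/\gamma$, $k/\gamma$, $ke/\gamma'$, $k/\gamma'$. These lines are distinct, because $e\notin k$ and $\gamma/\gamma'$ has different valuations at $\gamma$ and its conjugate. So any two of the forms have nonzero integer determinant of size $\mathcal L^{O(1)}$.

Reduce all lattices modulo a prime $P\asymp R\mathcal L^{C_0}$, large enough to avoid wraparound. Any two forms then give an isomorphism from $\mathfrak b/P\mathfrak b$ to the product of their targets. The indicator function of $\mathcal B$ has Fourier $\ell^1$-norm $O(\mathcal L^{2\nu})$. Each character of $\beta$ is a character of $u(\gamma\beta)$ times a character of $w(\gamma\beta)$, and multiplication by a character preserves the $U^3$ norm.

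The generalized von Neumann inequality (Cauchy–Schwarz along three of the four kernels) bounds each resulting average by the $U^3$ norm of one factor times the suprema of the other three. So (1) gives (3).

Take $A=C_1+6$. By Cauchy–Schwarz in $\beta$,
$$\Big|\sum_{\beta\in\mathcal B\text{ prime}}\ \sum_{\gamma\in\Gamma}\Phi(\gamma\beta)\Big|^2\ll R^{4\nu}\big(|\Gamma|\mathcal L^4+|\Gamma|^2\mathcal L^{-6}\big)\ll R^{4\nu}|\Gamma|^2\mathcal L^{-6}.$$
Thus for some $\gamma\in\Gamma$, the bound (2) holds with $\Lambda$ in place of $\Lambda_z$.

Finally, discard those $\beta$ for which one of the prime-power ideals $\beta\mathfrak b^{-1},u\mathfrak a_1^{-1},w\mathfrak a_2^{-1}$ has non-prime norm or norm below $R^{1/2}$, or for which two of them have equal norm. An ideal has $\mathcal L^{O(1)}$ generators in our range, and $(u,w)$ determines $\beta$. So only $O(R^{2\nu-1/3})$ values are discarded, and some remain. ∎

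## 3. Selmer groups of local data

Enlarge $S$ so that the $S$-integers of all fields under discussion are principal ideal domains. Put
$$J_k=\bigoplus_{v\in S}k_v^\times/k_v^{\times2},\qquad H_k=\mathcal O_{k,S}^\times/\mathcal O_{k,S}^{\times2}.$$
Let $\langle\,,\rangle$ be the sum of the Hilbert symbols on $J_k$, with values in $\mathbb F_2$. We use two standard facts.

* $H_k$ embeds in $J_k$ and is its own annihilator. So every functional on $H_k$ has the form $\sigma_j=\langle\cdot,j\rangle$ with $j\in J_k$.
* A prime $\mathfrak p\notin S$ has a *Frobenius* $\sigma_{\mathfrak p}\in H_k^\vee$, its quadratic residue symbol. We have $\sigma_{\mathfrak p}=\sigma_j$ if and only if $\mathfrak p$ has a generator with image $j$ in $J_k$. Every functional is the Frobenius of infinitely many primes of absolute degree one.

Let $E:y^2=f(x)$ have good reduction outside $S$, and write $E^d:dy^2=f(x)$. A *datum* is a pair $(S,d)$ with $d\in J_k$. We put $d_v=1$ outside $S$. To *add a prime* $\mathfrak p\notin S$ is to put it in $S$ and choose $d_{\mathfrak p}$ of odd valuation. There are two such choices. An element of $k^\times$ defines a *global* datum, for which $\sigma_d=0$ once $S$ contains its support. This formalism follows [MR, KMR, KP].

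### Full 2-descent

Let $L_v\subset H^1(k_v,E[2])$ be the Kummer image of $E^{d_v}(k_v)$. Let $X(d)\subset H^1(k,E[2])$ be the group of classes lying in every $L_v$. For global $d$ this is $\operatorname{Sel}_2(E^d)$.

**Lemma 3.1.** *Suppose that adding $\mathfrak p$ changes $X$ to $X'$. Let $h=\dim E(k_{\mathfrak p})[2]$, and let $i$ be the rank of the localization $X\to H^1_{\rm ur}(k_{\mathfrak p},E[2])\cong\mathbb F_2^h$.*

*(a) We have $\dim X'\le\dim X+h$, and the two sides have the same parity. If $i=h$, then $X'$ is the kernel of the localization. If $h=1$ and $i=0$, then $\dim X'=\dim X+1$.*

*(b) If $h=2$, one choice of $d_{\mathfrak p}$ gives $\dim X'\le\dim X$, with $X'=X$ if $i=0$. We call such a choice* harmless.

*(c) Suppose $h=2$, and two global classes lie in $L_v$ for all $v\neq\mathfrak p$ and are independent modulo unramified classes at $\mathfrak p$. Then for one choice of $d_{\mathfrak p}$, the group $X'$ is the direct sum of $X$ and their span.*

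*Proof.* The space $H^1(k_{\mathfrak p},E[2])$ has dimension $2h$. It carries a quadratic form for which the Kummer images of all twists are maximal isotropic [PR], [KMR, §5]. Let $Z$ be the image of the group of global classes lying in $L_v$ for all $v\ne\mathfrak p$. It is maximal isotropic by Poitou–Tate duality, and $\dim Z\cap H^1_{\rm ur}=i$.

The new local condition $L'$ is transverse to $H^1_{\rm ur}$ [MR, Lemma 2.11], and
$$\dim X'=\dim X-i+\dim Z\cap L'.$$
Here $\dim Z\cap L'\le h-i$. The two sides have the same parity, by the division of maximal isotropic subspaces into two families. This proves (a), and (b) when $i>0$.

If $h=2$, exactly two maximal isotropic subspaces are transverse to $H^1_{\rm ur}$, and they meet trivially. They are the two possible $L'$, as one sees from the images of the 2-torsion points. If $i=0$, then $Z$ is one of them. This gives the rest of (b). In (c) the two classes span $Z$, so $i=0$, and we take $L'=Z$. ∎

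### Descent by 2-isogeny

Let $f=x(x^2+ax+b)$ and $b'=a^2-4b$, with $a$ integral and $b,b'$ units outside $S$. Let $\phi:E\to E'$ be the isogeny with kernel generated by $(0,0)$.

Let $W_v\subset k_v^\times/k_v^{\times2}$ be the image of $E^{d_v}(k_v)$ under $(x,y)\mapsto d_vx$, $(0,0)\mapsto b$. It is isomorphic to the cokernel of the dual isogeny on $k_v$-points. With $W=\bigoplus_{v\in S}W_v$, put
$$Y=H_k\cap W\ni b,\qquad Y^*=H_k\cap W^\perp\ni b'.$$
By linear algebra,
$$\chi(d):=\dim Y-\dim Y^*=\sum_{v\in S}\big(\dim W_v-\tfrac12\dim k_v^\times/k_v^{\times2}\big).\tag{4}$$
For global $d$, the groups $Y$ and $Y^*$ are the two isogeny Selmer groups. In that case
$$\operatorname{rank}E^d(k)\le\dim Y+\dim Y^*-2,\tag{5}$$
and $\chi(d)$ has the parity of the $2^\infty$-Selmer corank of $E^d$ [Ca].

At an added prime $\mathfrak p$, the group $W_{\mathfrak p}$ is the image of the 2-torsion. Writing $\sigma=\sigma_{\mathfrak p}$, we get four types.

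| $(\sigma(b),\sigma(b'))$ | name | $W_{\mathfrak p}$ | change in $\chi$ |
|---|---|---|---|
| $(1,1)$ | silent | unramified classes | $0$ |
| $(0,1)$ | null | trivial | $-1$ |
| $(1,0)$ | full | all classes | $+1$ |
| $(0,0)$ | split | $\langle d_{\mathfrak p}e\rangle$, where $e^2+ae+b=0$ | $0$ |

**Lemma 3.2.**

*(a) A silent prime changes neither $Y$ nor $Y^*$.*

*(b) A null prime replaces $Y$ by $\ker\sigma|_Y$. It leaves $Y^*$ unchanged if $\sigma|_Y\ne0$, and otherwise adjoins to $Y^*$ a class ramified at $\mathfrak p$. A full prime does the same with $Y$ and $Y^*$ exchanged.*

*(c) A split prime increases each dimension by at most 1. If $\sigma$ is nonzero on both groups, each is replaced by the kernel of $\sigma$.*

*(d) Adding a prime preserves $\chi(d)+\sigma_d(bb')\bmod 2$. We call the datum* odd *if this quantity is odd.*

*Proof.* Everything follows from the table except the last claim in (c). For that, relax both groups at $\mathfrak p$. Their local images annihilate each other, and both contain the unramified line. So both equal that line. ∎

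The next lemma turns a datum into a global twist with a rational point. Assume $b'$ is not a square, and let $k'=k(e)$.

**Lemma 3.3.** *For $v\in S$ choose a point $(x_v,y_v)\in E^{d_v}(k_v)$ with $y_v\neq0$. Choose $w\in J_k$ and $\gamma\in J_{k'}$, and put $u=xw$ and $\beta=w(x-e)/\gamma$. Then these four classes are represented by primes as in Proposition 2.1. The global datum*
$$D=uw\,\mathrm N_{k'/k}(\gamma\beta)$$
*is obtained from $d$ by adding the primes $u,w,\mathrm N\gamma,\mathrm N\beta$, and $\operatorname{rank}E^D(k)\ge1$.*

*Proof.* Apply Proposition 2.1. We have $D=w^4f(u/w)$, and $D$ has class $d_v$ at each $v\in S$. The point $(u/w,w^{-2})\in E^D(k)$ is not killed by 2. But $E^D$ has reduction type $I_0^*$ in two different odd residue characteristics, so its torsion is killed by 2. ∎

Every class in $E^{d_v}(k_v)/2E^{d_v}(k_v)$ is open, so it contains a point with $y_v\ne0$.

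We shall prevent the growth of torsion as follows.

**Lemma 3.4.** *Let $k_1/k$ have degree at most 2. There is a finite extension $\Omega/k$ with the following property. If $L/k$ has degree at most 64 and is linearly disjoint from $\Omega$, then $E(L)_{\rm tors}=E(k)_{\rm tors}$ and $E(Lk_1)_{\rm tors}=E(k_1)_{\rm tors}$.*

*Proof.* Let $\Omega$ contain $k_1$ and the finitely many torsion points of degree at most 128 over $k$. Then $L\cap\Omega=k$ and $Lk_1\cap\Omega=k_1$. ∎

A quadratic extension ramified at a sufficiently large prime is linearly disjoint from a given $\Omega$.

## 4. Curves with one point of order two

**Proposition 4.1.** *Suppose that $b'$ and $bb'$ are not squares in $k$. Let $(S,d)$ be an odd datum with $\chi(d)\ge3$. Then there is $D\in k^\times$ with image $d$ in $J_k$, with odd valuation at an arbitrarily large prime, and with $\operatorname{rank}E^D(k)=1$.*

*Proof.* Let $\epsilon=0$ if $b$ is a square, and $\epsilon=1$ otherwise.

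While $Y^*\ne\langle b'\rangle$, add a prime whose Frobenius vanishes on $b'$ and is nonzero on both $Y$ and $Y^*$. It is full or split, so $Y^*$ shrinks and $\chi$ does not decrease. We reach $Y^*=\langle b'\rangle$ and $\dim Y\ge4$.

Next add null primes with Frobenius nonzero on $Y$, until $Y=\langle b\rangle\oplus Z$ with $\dim Z=2$. At least one is needed, so now $b'\notin Y$. Since $\chi=1+\epsilon$ and the datum is odd, $\sigma_d(bb')=\epsilon$. Adding a silent prime if necessary when $\epsilon=1$, we get
$$\sigma_d(b')=0,\qquad\sigma_d(b)=\epsilon .$$

Now add a prime generated by an element $\pi$ that is a square at all places of $S$, and choose $d_\pi=\pi e$. This prime is split, with $W_\pi=W_\pi^\perp=\langle\pi\rangle$. So
$$Y=\langle b\rangle\oplus Z\oplus\langle\pi\rangle,\qquad Y^*=\langle b',\pi\rangle.$$

Choose null functionals $\sigma_u,\sigma_w$ that restrict to a basis of $Z^\vee$ and satisfy $\sigma_u(\pi)+\sigma_w(\pi)=\sigma_d(\pi)$. Then $\sigma_u+\sigma_w+\sigma_d$ vanishes on $Y^*=H_k\cap W^\perp$, so it equals $\sigma_j$ for some $j\in W$. Choose local points with $d_vx_v=j_v$, and choose $w\in J_k$ representing $\sigma_w$. Then $u=xw$ represents $\sigma_u$.

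The kernel of $H_k\to H_{k'}$ is $\langle b'\rangle$. So we can choose $\gamma\in J_{k'}$ such that $\sigma_\gamma$ vanishes on $\langle b\rangle\oplus Z$ and $\sigma_\gamma(\pi)=1$.

Apply Lemma 3.3 and add the four primes in turn. The split prime $\mathrm N\gamma$ removes $\pi$ from both groups. The null primes $u,w$ then give $Y=\langle b\rangle$ and $Y^*=\langle b'\rangle$. Finally
$$\sigma_\beta(b)=(\sigma_d+\sigma_u+\sigma_w+\sigma_\gamma)(b)=\epsilon.$$
If $\epsilon=1$, then $\mathrm N\beta$ is full, and the final dimensions are 2 and 1. If $\epsilon=0$, it is split, and they are at most 1 and 2. By (5), the rank is at most 1. ∎

*Proof of Theorem C.* The given twist is an odd datum. Add full primes until $\chi\ge3$, and apply Proposition 4.1. ∎

## 5. Curves with no point of order two

Let $E:y^2=f(x)$ over $K$ satisfy $(*)$. Let $\theta=\theta_1,\theta_2,\theta_3$ be the roots of $f$. Put $M=K(\theta)$ and $M'=K(E[2])=M(\sqrt\Delta)$, so $\operatorname{Gal}(M'/K)=S_3$.

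Let $\rho$ be the 3-cycle $\theta_i\mapsto\theta_{i+1}$, and let a bar denote the nontrivial automorphism of $M'/M$. For $s\in M$, write $s=s_1,s_2,s_3$ for its conjugates, and put
$$s^\#=s_2s_3\in M,\qquad \mathrm Ns=s_1s_2s_3\in K.$$

Over $M$ we use the 2-isogeny with kernel generated by $(\theta,0)$. Here $b=f'(\theta)$ and $e=\theta_2-\theta_1$. Modulo squares, $b'=\Delta$ and $\mathrm Nb=-\Delta$.

We use the standard identifications
$$H^1(K,E[2])=\ker\big(\mathrm N:M^\times/M^{\times2}\to K^\times/K^{\times2}\big),\qquad H^1(M,E[2])=M'^\times/M'^{\times2}.$$
In the second, the Kummer map of $E^c$ is $(x,y)\mapsto c(x-\theta_2)$. The sum of the local Tate pairings is $\langle s,\overline{s'}\rangle$, and the norm $s\mapsto s\bar s$ maps $L_v$ onto $W_v$.

For a set $S$ of places of $K$, let $H_0$ be the kernel of $\mathrm N$ on $H_M$. Then $H_M=H_K\oplus H_0$. The components of $\Delta$ and $b$ in $H_K$ are $\Delta$ and $-\Delta$, which are independent. Hence:
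$$\text{every functional on }H_0\text{ extends to a silent functional on }H_M.\tag{6}$$

### Three simultaneous twists

**Proposition 5.1.** *Suppose that $E/K$ and $E/M$ have odd $2^\infty$-Selmer corank. Then there is $D\in M^\times$, a square at all places above a given finite set, such that*
$$\operatorname{rank}E^D(M)=1,\qquad\operatorname{rank}E^{D^\#}(M)\le1,\qquad\operatorname{rank}E^{\mathrm ND}(K)\le1 .$$
*Moreover, $D$ has odd valuation at exactly one prime above an arbitrarily large prime of $K$ that splits completely in $M'$.*

*Proof.* To a datum $d\in J_M$ we attach the groups $Y$, $Y^*$, $X_1=X(d)$ and $X_2=X(d^\#)$ over $M$, and $X_3=X(\mathrm Nd)\subset H_0$ over $K$. We start from $d=1$.

A *move* is the following operation. Take a prime $\mathfrak p$ of $M$ of degree one over a prime $p\notin S$ of $K$, and put $p$ in $S$. Give $d$ odd valuation at $\mathfrak p$, and make it a unit at the other primes above $p$, which we call the *companions* of $\mathfrak p$. There are two cases.

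* If $\sigma_{\mathfrak p}(\Delta)=0$, there are two companions. For $X_3$ we have $h=2$, and localization is given by the residue symbols at the two companions.
* If $\sigma_{\mathfrak p}(\Delta)=1$, there is one companion, of degree two. For $X_3$ we have $h=1$, and localization is $\sigma_{\mathfrak p}$. On $H_0$, this agrees with the residue symbol at the companion.

A move adds $\mathfrak p$ to $d$, adds $p$ to $\mathrm Nd$, and adds the companions to $d^\#$. All companions split in $M'$. The classes of $d^\#$ at the companions can be prescribed freely through the choice of units. Unless stated otherwise, we choose them to be harmless for $X_2$.

By Lemmas 3.1 and 3.2, moves preserve the following properties of $d=1$:
$$d\text{ is odd},\qquad \dim X_2\text{ is even},\qquad \dim X_3+\sigma_d(\Delta)\text{ is odd}.\tag{7}$$

**Step 1: an auxiliary prime.** Taking norms shows that the only possible relation among $\Delta,b,-1$ modulo squares is that their product is trivial. So there is a silent prime $\mathfrak p_0$ with $\sigma_{\mathfrak p_0}(-1)=0$. Let $p_0$ be the prime below it, $\mathfrak p_0'$ its companion, and $\varpi$ a uniformizer of $K_{p_0}$.

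Embed $M'$ in $M_{\mathfrak p_0'}$, the unramified quadratic extension of $K_{p_0}$. Exactly one of $\theta_2,\theta_3$ lies in $K_{p_0}$. All three $f'(\theta_i)$ are squares in $M_{\mathfrak p_0'}$. Indeed, one is a unit of $K_{p_0}$, and the other two have square norm because $\sigma_{\mathfrak p_0}(-\Delta b)=0$.

Make the move at $\mathfrak p_0$ with $d^\#=\varpi(\theta_2-\theta_3)$ at $\mathfrak p_0'$. In the coordinates $(s,\bar s)$, the local condition of $X_2$ there is generated by the images of $(\theta_2,0)$ and $(\theta_3,0)$:
$$\big(f'(\theta_2),\,d^\#(\theta_2-\theta_3)\big)=(1,\varpi),\qquad\big(d^\#(\theta_3-\theta_2),\,f'(\theta_3)\big)=(\varpi,1).$$
Consequently:
$$\text{if }\pi\in M^\times\text{ is a square at }\mathfrak p_0',\text{ then }\pi_2,\pi_3\text{ satisfy the condition of }X_2\text{ at }\mathfrak p_0'.\tag{8}$$
This holds because one of the two coordinates lies in $K_{p_0}$ and the other is a square.

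**Step 2: making $X_2=0$.** Let $g$ be a functional on $H_{M'}$, and let $\mathfrak P$ be a prime of degree one with Frobenius $g$. There is a move whose companions lie below $\mathfrak P$ and $\rho^{-1}\mathfrak P$. Localization of $X_2$ at the first companion is
$$\ell_g:s\mapsto(g(s),g(\bar s)).$$
Let $X_2^+=\{s\in X_2:s=\bar s\}$, and suppose $\dim X_2\ge2$.

*Case $X_2\neq X_2^+$.* The maps $\ell_g$ form a linear space with trivial common kernel. If all had rank at most one, their images would lie in a single line, since two rank-one maps with different kernels and different images sum to a map of rank two. That line would be stable under exchanging the coordinates, so $X_2=X_2^+$. Thus some $\ell_g$ has rank 2, and the corresponding move lowers $\dim X_2$.

*Case $X_2=X_2^+$.* The classes $b_1,b_2$ are nontrivial in $H_{M'}$, since $-\Delta\notin\langle\Delta\rangle$. Choose $s\in X_2\setminus\{1,b_1b_2\}$ and $g$ with $g(s)=g(b_1)=g(b_2)=1$. Then $b$ is a nonsquare at both companions, so the norm is injective on the new local conditions there. Every class in the new $X_2^+$ is therefore locally trivial at both companions. So $X_2^+$ shrinks, while $\dim X_2$ does not increase.

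This process ends with $\dim X_2\le1$. By (7), $X_2=0$.

**Step 3: the isogeny Selmer groups.** By moves at null primes, reduce $Y$ to $\langle b\rangle$. By moves at full primes, reduce $Y^*$ to $\langle\Delta\rangle$. Then make one more move at a null prime. By Lemma 3.2(b),
$$Y=\langle b\rangle,\qquad Y^*=\langle\Delta,t\rangle,\qquad X_2=0,$$
where $\mathrm Nt$ has odd valuation at the last prime of $K$ added.

**Step 4: enlarging $X_2$.** Choose a prime $\pi$ of $\mathcal O_{M,S}$ that has odd valuation at $\mathfrak p_0$ and is a square at all other places above $S$. It is silent, since $\mathfrak p_0$ is.

By (8), the classes $\pi_2,\pi_3$ satisfy all conditions of $X_2$ away from the companion of $\pi$. At that companion they are independent modulo unramified classes. By Lemma 3.1(c), a move at $\pi$ adjoins exactly these two classes to $X_2$.

Do this five times, with primes $\pi^{(1)},\dots,\pi^{(5)}$. Then $X_2$ is free over $\mathcal R=\mathbb F_2[\operatorname{Gal}(M'/M)]$, with basis the $\pi^{(i)}_2$. Let $\Pi\subset H_0$ be the five-dimensional span of the classes $\pi^{(i)\#}$.

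**Step 5: making $\dim X_3=5$.** Consider a silent prime $\mathfrak p$ whose Frobenius vanishes on $\Pi$. Then $X_2$ localizes trivially at its companion. Indeed, one coordinate of $\pi_2^{(i)}$ is a unit of $K_p$, and the other has square norm $\pi^{(i)\#}$. So a harmless move at $\mathfrak p$ leaves $X_2$, $Y$ and $Y^*$ unchanged.

If $\dim X_3>5$, take the Frobenius nonzero on $X_3$. If $\dim X_3<5$, take it zero on $H_0$. Both choices are possible by (6). By Lemma 3.1(a) we reach $\dim X_3=5$. Since $\chi=-1$, (7) now gives
$$\sigma_d(\Delta)=\sigma_d(b)=0.$$

**Step 6: choosing the last four primes.** The subspaces $\Pi$ and $X_3$ of $H_0$ have equal dimension, so they have a common complement. Hence there are functionals $\lambda_1,\dots,\lambda_5$ on $H_0$ that restrict to bases of both $\Pi^\vee$ and $X_3^\vee$.

The standard exact sequence $0\to Y^*/\langle\Delta\rangle\to X_1\to Y$ shows that $X_1$ is $\langle t\rangle$, or $\langle t,t'\rangle$ with $t'\overline{t'}=b$. Let $\mathcal N=1+\rho+\rho^2$ act on $H_{M'}$. The classes $\mathcal Nt=\mathrm Nt$ and $\mathcal Nb=-\Delta$ are independent and bar-invariant. The class $\mathcal Nt'$ is not bar-invariant, since its product with its conjugate is $-\Delta$. So $b\notin X_1$, and $\mathcal N$ is injective on $X_1\oplus\langle b\rangle$.

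The map $H_0\times H_0\to H_{M'}$, $(s,s')\mapsto s_2s'_3$, lands in $\ker\mathcal N$. It is injective. For if $s_2=s_3'$, then conjugating gives $s_1=s_2'=s_3'$. Hence $s'_1=s_2's_3'$ is trivial in $H_{M'}$, so $s'\in H_0\cap\langle\Delta\rangle=1$, and likewise $s=1$.

We may therefore choose $u\in J_M$ and $\gamma,\beta\in J_{M'}$ with the following properties, for all $s\in H_0$ and $\xi\in X_1$:

* $\sigma_u$ is silent, and $\sigma_u(s)=\lambda_1(s)$.
* $\sigma_\gamma(s_2)=\lambda_2(s)$, $\ \sigma_\gamma(s_3)=\lambda_3(s)$, and $\sigma_\gamma(b)=\sigma_\gamma(t)=1$.
* $\sigma_\beta(s_2)=\lambda_4(s)$, $\ \sigma_\beta(s_3)=\lambda_5(s)$, $\ \sigma_\beta(b)=1$, and $\sigma_\beta(\xi)=\sigma_\gamma(\xi)+\sigma_u(\xi\bar\xi)$.

The last condition says that $u\overline{\gamma\beta}$ annihilates $X_1=H_{M'}\cap\bigoplus L_v$ under the Tate pairing. So it lies in $H_{M'}+\bigoplus L_v$. After multiplying $\beta$ by an element of $H_{M'}$, it is the Kummer class of local points $(x_v,y_v)\in E^{d_v}(M_v)$ with $y_v\neq0$.

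Translate $x$ so that $\theta=0$. Then $u\gamma\beta=d(x-\bar e)=x(x-e)$ in $J_{M'}$. Putting $w=u/x$, we get $\gamma\beta=w(x-e)$. So Lemma 3.3 applies and gives $D$.

On $H_M$ we have $\sigma_w=\sigma_d+\sigma_u+\sigma_\gamma+\sigma_\beta$. This takes the value 1 on $b$ and on $\Delta$, so $w$ is silent.

**Step 7: the ranks.**

*The twist by $D$.* The primes $u,w$ are silent. The primes below $\gamma,\beta$ are full, and the first of them removes $t$ from $Y^*$. Finally $\dim Y^*=1$ and $\chi=1$. So $E^D(M)$ has rank 1, by (5) and Lemma 3.3.

*The twist by $\mathrm ND$.* Localization of $X_3$ at the primes below $u,\gamma,\beta$ is the isomorphism $(\lambda_1,\dots,\lambda_5)$. Adding these primes gives $X_3=0$. Adding the prime below $w$ then gives $\dim\operatorname{Sel}_2(E^{\mathrm ND}/K)=1$.

*The twist by $D^\#$.* Localization of $X_2$ at the five companions arising from $u,\gamma,\beta$ is an $\mathcal R$-linear map $\mathcal R^5\to\mathcal R^5$. Modulo the maximal ideal of $\mathcal R$, its matrix is $(\lambda_j(\pi^{(i)\#}))$, which is invertible. So the map is an isomorphism, and adding these five primes gives $X_2=0$. Adding the companion of $w$ gives $\dim\operatorname{Sel}_2(E^{D^\#}/M)\le2$. The point of order two accounts for one dimension.

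The prime of $K$ below $\gamma$ has the last property in the statement. ∎

### Raising the rank by one

The next lemma is in the style of [MR].

**Lemma 5.2.** *For every $c\in J_K$ there is $C\in K^\times$ with image $c$, with odd valuation at an arbitrarily large prime, and with $\operatorname{rank}E^C(K)\le1$.*

*Proof.* By (6), we can add primes with $h=1$ until $X(c)=0$. Then take a prime $C$ whose image is the resulting datum. This prescribes its Frobenius only in $K(\sqrt{H_K})$, which meets $M'$ in $K(\sqrt\Delta)$. So we may assume that $C$ does not split completely in $M'$. Then $h\le1$ at $C$, and $\dim\operatorname{Sel}_2(E^C)\le1$. ∎

**Proposition 5.3.** *Assume $(*)$. Let $v_0$ be a real place of $K$ or a place of potentially multiplicative reduction. For every finite $\Omega/K$ there is $L/K$ of degree at most 64, linearly disjoint from $\Omega$, with*
$$\operatorname{rank}E(L)=\operatorname{rank}E(K)+1 .$$
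*If $v_0$ is real, $L$ can be chosen with a real place.*

*Proof.* We may assume that $\Omega$ is Galois and contains $M'(\sqrt{-1})$. Then $(*)$ persists in extensions linearly disjoint from $\Omega$.

We first make at most three quadratic extensions using Lemma 5.2. Each raises the rank by 0 or 1. If one of them raises it, we stop. Otherwise we rename the new field $K$ and continue.

If $v_0$ is real, the first extension splits $v_0$, and we let $v_1$ be one of the two real places above it. In the other case, we use two extensions to obtain a place $v_1$ of split multiplicative reduction at which the Tate parameter is a square. Then $v_1$ splits completely in $M$.

Now make a further quadratic extension in which $v_1$ does not split and all other bad or archimedean places split. Over the new $K$, and over the new $M$, the root number of $E$ is $-1$. Indeed, the split places cancel in pairs, and there remains an odd number of complex or split multiplicative places. The 2-parity conjecture is known for an elliptic curve over any quadratic extension of its field of definition [DD]. So Proposition 5.1 applies. Take $D$ to be a square above all real places.

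The conjugates $D_1,D_2,D_3$ are independent modulo squares in $\Omega$, by the last assertion of Proposition 5.1. So
$$\operatorname{Gal}\big(M'(\sqrt{D_1},\sqrt{D_2},\sqrt{D_3})/K\big)=\{\pm1\}^3\rtimes S_3 .$$
Let $L_8$ be the fixed field of $S_3$. Its embeddings correspond to the eight choices of the three square roots. These are permuted transitively by the absolute Galois group of $\Omega$, so $L_8$ is linearly disjoint from $\Omega$. It has a real place above every real place of $K$, because $D$ is a square there.

The permutation representation on the cube $\{\pm1\}^3$ decomposes, by degree of monomials, as
$$\mathbf 1\oplus\operatorname{Ind}_M^K\eta_D\oplus\operatorname{Ind}_M^K\eta_{D^\#}\oplus\eta_{\mathrm ND},$$
where $\eta_c$ is the quadratic character of $\sqrt c$. Let $L_4\subset L_8$ be the fixed field of $\langle-1\rangle\times S_3$, and let $L_2=K(\sqrt{\mathrm ND})\subset L_8$.

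Put $r=\operatorname{rank}E(K)$, $r_2=\operatorname{rank}E^{D^\#}(M)$ and $r_3=\operatorname{rank}E^{\mathrm ND}(K)$. Then
$$\operatorname{rank}E(L_2)=r+r_3,\qquad\operatorname{rank}E(L_4)=r+r_2,\qquad\operatorname{rank}E(L_8)=r+1+r_2+r_3 .$$
Since $r_2,r_3\in\{0,1\}$, one of these three ranks equals $r+1$. ∎

Theorem B follows by iterating Proposition 5.3, with $\Omega$ containing $M'(\sqrt{-1})$ and the field of Lemma 3.4.

## 6. Rank zero with arbitrary torsion

**Proposition 6.1.** *Fix $N\ge4$ and a prime $\ell\equiv-1\pmod N$. Let $q\equiv3\pmod 4$ be a prime such that, in $\mathcal K=\mathbb Q(\sqrt{-q})$, the prime $\ell$ splits and every prime dividing $N$ is inert. If $q$ is large enough, then $L(\psi,1)\ne0$ for every Hecke character $\psi$ of $\mathcal K$ such that $\psi((\alpha))=\alpha$ for $\alpha\equiv1\pmod N$.*

*Proof.* The conductor of $\psi$ is generated by a rational integer $N_0\mid N$. Write $\psi((\alpha))=\varepsilon(\alpha)\alpha$. On $\mathbb Z$, the character $\varepsilon$ is an odd Dirichlet character modulo $N_0$. The class group $\mathrm{Cl}$ of $\mathcal K$ has odd order.

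*Every twist $\psi\eta$ by a character $\eta$ of $\mathrm{Cl}$ is a Galois conjugate of $\psi$.* The map $\tau\mapsto\psi^\tau/\psi$ is a homomorphism from $\operatorname{Aut}(\mathbb C/\mathcal K(\mu_\infty))$ to $\widehat{\mathrm{Cl}}$. Suppose it is not onto. Then some ideal $\mathfrak a$, whose class has odd prime order $p$, satisfies $\psi(\mathfrak a)\in\mathcal K(\mu_\infty)$. Write $\mathfrak a^p=(\alpha)$. The polynomial $x^p-\alpha$ is irreducible over $\mathcal K$ and has a root in an abelian extension. This forces $\mu_p\subset\mathcal K$, which is false for $q>3$.

Now suppose $L(\psi,1)=0$. Vanishing of the central value of a weight-two newform is Galois invariant [Sh2]. So $L(\psi\eta,1)=0$ for all $\eta$. All the $\psi\eta$ have the same root number $\omega$, because the conductor and the different are principal. For an ideal class $C$ put
$$\Sigma(C)=\sum_{\mathfrak a\in C}\frac{\psi(\mathfrak a)}{\mathrm N\mathfrak a}\exp\Big(-\frac{2\pi\mathrm N\mathfrak a}{N_0\sqrt q}\Big).$$
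The functional equation gives
$$L(\psi\eta,1)=\sum_C\eta(C)\big(\Sigma(C)+\omega\,\overline{\Sigma(C^{-1})}\big).$$
So $\Sigma(C)+\omega\overline{\Sigma(C^{-1})}=0$ for every $C$.

Write $(\ell)=\mathfrak l\bar{\mathfrak l}$, and let $\mathfrak c\in\{(1),\mathfrak l,\bar{\mathfrak l}\}$. An integral ideal in the class of $\mathfrak c$ either has the form $a\mathfrak c$ with $a\in\mathbb Z_{>0}$, or has norm at least $q/4\ell$. Ideals of the second kind contribute $o(1)$ as $q\to\infty$. Since there are finitely many possibilities for $\varepsilon|_{\mathbb Z}$, we get, uniformly in $\psi$,
$$\Sigma([\mathfrak c])=\frac{\psi(\mathfrak c)}{\mathrm N\mathfrak c}\,A+o(1),\qquad A=L(1,\varepsilon|_{\mathbb Z})\neq0 .$$
Also $\psi(\mathfrak l)\psi(\bar{\mathfrak l})=\varepsilon(\ell)\ell=-\ell$, so $\overline{\psi(\bar{\mathfrak l})}=-\psi(\mathfrak l)$.

The trivial class now gives $A+\omega\bar A=o(1)$, and the class of $\mathfrak l$ gives $A-\omega\bar A=o(1)$. This is impossible for large $q$. ∎

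Fix $m\mid n$, and a prime $p_0\ge7$ with $p_0\equiv3\pmod4$ and $p_0\nmid n$. Put $c=p_0n$ if $n$ is odd, and $c=4p_0n$ if $n$ is even. By Dirichlet's theorem, there are arbitrarily large $q\equiv3\pmod 8$ satisfying the hypotheses of Proposition 6.1 with $N=c^2$. The prime 2 is inert in $\mathcal K$.

Let $\mathcal O=\mathbb Z+c\,\mathcal O_{\mathcal K}$. Put $\delta=p_0n\sqrt{-q}$ if $n$ is odd, and $\delta=2p_0n\sqrt{-q}$ if $n$ is even. For $p\mid p_0n$, the ring $\mathcal O_p=\mathbb Z_p[\delta]$ is local. In $\mathbb C/\delta\mathcal O$ consider
$$T=\langle\delta/m,\ \delta^2/n\rangle\cong\mathbb Z/m\times\mathbb Z/n,\qquad \Theta=\{a\delta^2/p_0: a\in\mathbb F_{p_0}^{\times2}\}.$$
Let $U=\prod U_p\subset\widehat{\mathcal O}^\times$ be the subgroup that fixes $T$ pointwise and preserves $\Theta$. It is stable under complex conjugation, it contains all units congruent to 1 modulo $c^2$, and $-1\notin U$.

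Let $F'/\mathcal K$ be the class field of $\mathcal K^\times U$, and put $F=F'\cap\mathbb R$. Then $F'=F(\sqrt{-q})$.

**Proposition 6.2.** *For large $q$, the curve $\mathbb C/\delta\mathcal O$ has a model $E/F$ with $E(F')=T$. If $m\le2$, then also $E(F)=T$. On torsion points, the absolute Galois group of $F'$ acts with image $U$, and complex conjugation acts by $z\mapsto\bar z$.*

*Proof.* By the main theorem of complex multiplication [Sh1, Theorem 5.4], the isomorphism class of the pair $(\mathbb C/\delta\mathcal O,\Theta)$ is fixed by $\operatorname{Aut}(\mathbb C/F')$. It is also fixed by complex conjugation. The pair has no nontrivial automorphism, so it has a model over $F$.

By the same theorem, an automorphism with Artin symbol $u\in U$ acts on torsion by $\pm u^{-1}$. Complex conjugation acts by $\pm\bar z$. Both signs are $+$, because $\Theta$ is preserved.

We compute the fixed points of $U$ one prime at a time.

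* If $p\mid n$, then $U_p$ contains $1+n$ and $1+m\delta$. Their common fixed points form the $p$-part of $T$.
* If $p\nmid n$, then $U_p$ contains an element $u$ with $u-1$ a unit. Take $u=4$ for $p=p_0$, a primitive cube root of unity for $p=2$, and $u=-1$ otherwise.

So $E(F')_{\rm tors}=T$. If $m\le2$, complex conjugation fixes $T$ pointwise.

The Hecke character of $E/F'$ is $\psi\circ\mathrm N_{F'/\mathcal K}$, for any Hecke character $\psi$ of $\mathcal K$ of type $(1,0)$ that is trivial on $U$. Hence
$$L(E/F',s)=\prod_\psi L(\psi,s)L(\bar\psi,s),$$
the product being over these characters. By Proposition 6.1 this does not vanish at $s=1$.

By Faltings' theorem, $\operatorname{Res}_{F'/\mathbb Q}E$ is isogenous to a product of modular abelian varieties attached to the corresponding newforms. Their central values are nonzero, so they have rank 0. This is the theorem of Coates–Wiles, Arthaud and Rubin [Ru]; see also [Ka, Corollary 14.3]. ∎

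## 7. Proof of Theorem A

We need to evaluate the terms of (4). For an isogeny $g:A\to B$ of elliptic curves over a $p$-adic field,
$$\frac{\#\operatorname{coker}g}{\#\ker g}=|g'(0)|_v^{-1}\,\frac{c_v(B)}{c_v(A)},\tag{9}$$
where $g'(0)$ is the derivative on formal groups and $c_v$ is the Tamagawa number [Sc, Lemma 3.8]. Write $n_v$ for the local degree of $v$ over $\mathbb Q$.

**Lemma 7.1.** *Suppose $E^{d_v}$ has good reduction at $v$. If $v\nmid2$, the term of (4) at $v$ is $0$. If $v\mid2$, and the three points of order two lie in the formal group with equal valuations, the term is $n_v/6$.*

*Proof.* The first claim is immediate from (9). In the second case each point of order two has valuation $v(2)/3$. So $\phi'(0)$ has valuation $v(2)/3$, and the derivative of the dual isogeny has valuation $2v(2)/3$. Thus $\dim W_v=1+2n_v/3$, while $\dim k_v^\times/k_v^{\times2}=n_v+2$. ∎

### Cases 1 and 2

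Take $E/F$ from Proposition 6.2. We claim that for every $r\ge0$ there is $L/F$ with a real place such that
$$\operatorname{rank}E(L)=r,\qquad E(L)_{\rm tors}=E(F),\qquad E(LF')_{\rm tors}=T .$$
This gives case 1. It also gives case 2: the twist $E^{-q}$ is isogenous to $E$ over $F$, so $E(LF')\cong T\times\mathbb Z^{2r}$. Varying $q$ gives infinitely many $j$-invariants.

**Suppose $n$ is odd.** Galois acts on $E[2]\cong\mathbb F_4$ through $\mathbb F_4^\times$ and conjugation. So $E(F)[2]=0$, and $\Delta=-q$ modulo squares. The field $F'$ is unramified at 2, so $\sqrt{-1}\notin F'$. Hence $(*)$ holds. The claim follows by iterating Proposition 5.3 together with Lemma 3.4.

**Suppose $n$ is even.** The subgroup $\mathcal O_{\mathcal K}/\delta\mathcal O$ is Galois stable, so $E$ is isogenous over $F$ to a model $E_0$ of $\mathbb C/\mathcal O_{\mathcal K}$. The group $U$ acts trivially on $E_0[2]$, and the only point of order two fixed by conjugation is $1/2$. So $E_0$ has a model $y^2=x(x^2+ax+b)$ with $b'=-q$ modulo squares.

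Let $L\supset F$ have a real place. At every real place we have $b'<0<b$, so $b'$ and $bb'$ are not squares in $L$. The degree $[F:\mathbb Q]$ is divisible by $\#\operatorname{Pic}\mathcal O$, which is even. So $L$ has at least two real places.

Call a place $v\mid 2q\infty$ of $L$ *exceptional* if $\sqrt{-q}\notin L_v$. Let $h$ be the class number of $\mathcal K$, and let $p\in\{2,q,\infty\}$. The decomposition group of $p$ in the Hilbert class field of $\mathcal K$ over $\mathbb Q$ is generated by a reflection. As $h$ is odd, this reflection fixes exactly one of the $h$ conjugates of $j(E_0)$. Each other conjugate generates $\mathbb Q_p(\sqrt{-q})$ over $\mathbb Q_p$. Since $j(E_0)\in L$, the exceptional places above $p$ have total local degree at most $[L:\mathbb Q]/h$.

At every non-exceptional finite place, inertia acts through $\mathcal O_{\mathcal K}^\times=\{\pm1\}$, and we can choose $d_v$ so that $E_0^{d_v}$ has good reduction. If $v\mid2$, the reduction is supersingular. Moreover $\mathcal O_{\mathcal K,2}^\times$ acts on the formal group and permutes the points of order two transitively. So Lemma 7.1 applies.

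An exceptional place above $2$, $q$ or $\infty$ contributes at least $-\frac32n_v$, $-n_v$ or $-\frac12$ to (4), respectively. Therefore, for any choice of $d$ at the exceptional places,
$$\chi(d)\ge[L:\mathbb Q]\Big(\frac{1-1/h}{6}-\frac3h\Big)=[L:\mathbb Q]\,\frac{h-19}{6h}.$$
This is at least 3 once $q$ is so large that $h\ge37$.

Take $d>0$ at one real place. Changing the sign of $d$ at a second real place changes $\sigma_d(bb')$ but not $\chi$, so we can make the datum odd. Proposition 4.1 then gives a quadratic extension $L(\sqrt D)$ that has a real place, is linearly disjoint from any given $\Omega$, and raises the rank by exactly one. The claim follows by iteration and Lemma 3.4.

### Case 3

We may assume $m\ge3$. Let $T=\langle(1/m,0),(0,1/n)\rangle\subset(\mathbb Q/\mathbb Z)^2$. Let $G=\prod G_p\subset\mathrm{GL}_2(\widehat{\mathbb Z})$ be the subgroup that fixes $T$ pointwise and, if $n$ is even, preserves $\langle(0,1/2n)\rangle$. For $p\mid n$, the group $G_p$ contains $(x,y)\mapsto(x,y+mx)$ and $(x,y)\mapsto(x,(1+n)y)$. So the fixed points of $G$ are exactly $T$.

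If $n$ is odd, put $\Lambda_0=\widehat{\mathbb Z}^2$. If $n$ is even, the $G_2$-stable lattices up to scaling form a finite tree containing a path of length two. Obtain $\Lambda_0$ from $\widehat{\mathbb Z}^2$ by replacing its 2-part with a leaf of this tree. The leaf has one stable line modulo 2, and its neighbour has three.

Fix a prime $\ell\nmid6n$. Almost all elliptic curves over $\mathbb Q$ are Serre curves, meaning that their adelic Galois image has index 2 [Jo]. So there is a Serre curve $E_0$ with good supersingular reduction at 2 and $v_\ell(\Delta)=1$.

Identify its adelic Tate module with $\Lambda_0$, and let $K$ be the fixed field of the preimage of $G$. The quadratic character cutting out the Galois image is nontrivial on $G_\ell=\mathrm{GL}_2(\mathbb Z_\ell)$. So the image over $K$ contains $\mathrm{SL}_2(\mathbb Z_\ell)$ and surjects onto every $G_p$ with $p\ne\ell$. The isogenous curve $E/K$ with Tate module $\widehat{\mathbb Z}^2$ therefore has $E(K)_{\rm tors}=T$.

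If $n$ is odd, the 2-adic representation over $K$ is surjective, so $(*)$ holds. Also $j(E)$ is not integral at $\ell$. Theorem B applies.

If $n$ is even, then for $E_0/K$ the coefficient $b$ is a square and $b'$ is not. Enlarge $K$ by quadratic extensions with prescribed local behaviour, each ramified at a large new prime. In this way we keep these properties and the torsion of $E$, and arrange that:

* $[K:\mathbb Q]\ge36$;
* every place above a bad prime of $E_0/\mathbb Q$ has local degree at least 12;
* above $\ell$, the reduction is split multiplicative and $b'$ is a local square.

Let $L/K$ be a finite extension in which $b'$ is not a square. It has no real place, since it contains $\mu_m$. Take $d_v=1$ at every place except one place $v_1\mid\ell$. Above 2, the points of order two are the roots of an Eisenstein cubic over $\mathbb Z_2$ in the formal group, so Lemma 7.1 applies. Each bad place contributes at least $-1$. Hence
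$$\chi(d)\ge\frac{[L:\mathbb Q]}6-\frac{[L:\mathbb Q]}{12}\ge3 .$$

By (9), the term at $v_1$ is $\pm1$ if $d_{v_1}=1$. It is $0$ if $d_{v_1}$ is a nonsquare unit, since both Tamagawa numbers are then 2. The value $\sigma_d(bb')$ is the same for the two choices, so one of the two data is odd. Proposition 4.1 and Lemma 3.4 now raise the rank by one without changing the torsion.

Iterating, we obtain $T\times\mathbb Z^r$ for every $r\ge\operatorname{rank}E(K)$. ∎
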